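\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\sM}{{\mathcal M}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fp}{{\mathfrak p}}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title[Dominant weights and the equivariant Gersten conjecture]
{Dominant weights and the Gersten conjecture for Equivariant $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krishna's equivariant Gersten theorem for a split
reductive group scheme. Taking dominant weight spaces maps the equivariant
Gersten complex to a direct sum of copies of the ordinary one, and the theorem
of the highest weight over the residue fields shows that this map is an
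isomorphism. The comparison also holds in mixed characteristic, and it yields
the equivariant rigidity theorem.
\end{abstract}

\maketitle

\section{Introduction}
Gersten's conjecture asks that the $K$-groups of a regular semi-local ring be
resolved by the $K$-groups of its residue fields. Quillen \cite{Quillen} proved
it for rings essentially of finite type over a field. Krishna \cite{Krishna}
extended this to the $K$-theory of representations of a split reductive group
scheme. In degree zero, his result is a higher dimensional analogue of a
theorem of Serre \cite[Th\'eor\`eme~5]{Serre}, by which such a group has the
same representation ring over a principal ideal domain as over its fraction
field. The purpose of this note is to give a simpler proof of Krishna's
theorem.

All rings below are commutative and noetherian of finite Krull dimension, and
reductive group schemes have connected fibers. Let $G$ be a reductive group
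scheme over a ring $A$ which is {\sl split} in the sense of
\cite[XXII, 1.13]{SGA3}. Over a semi-local domain, this just means that $G$ has
a split maximal torus ({\sl cf.} \cite[XXII, 2.2]{SGA3}). For an $A$-algebra
$B$, a {\sl $G$-module over $B$} is a comodule for the Hopf algebra $B[G]$. We
write $K^G_i(B)$ for the Quillen $K$-groups of those $G$-modules which are
finitely generated and projective over $B$. They are zero for $i<0$, and
$R_B(G)=K^G_0(B)$ is the representation ring. The residue field of a prime
$\fp$ is denoted by $k(\fp)$.

\begin{thm}[{\cite[Theorem~1.1]{Krishna}}]\label{thm:Gersten}
Let $A$ be a regular semi-local domain, essentially of finite type over a
field, with fraction field $F$. Let $G$ be a split reductive group scheme over
$A$. Then the Gersten complex
\begin{equation}\label{eqn:Gersten}
0 \to K^G_i(A) \to K^G_i(F) \to
\bigoplus_{\hgt\fp=1} K^G_{i-1}(k(\fp)) \to
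\bigoplus_{\hgt\fp=2} K^G_{i-2}(k(\fp)) \to \cdots
\end{equation}
is exact for every $i\in\Z$.
\end{thm}

For the trivial group this is Quillen's theorem
\cite[\S7, Theorem~5.11]{Quillen}, which we take as known, as does
\cite{Krishna}. The problem is to pass from the trivial group to $G$. We do
this by identifying the complex itself.

\begin{thm}\label{thm:weights}
Let $G$ be a split reductive group scheme over any regular domain $A$, and let
$X_+$ be its set of dominant weights. The functor which sends a $G$-module $M$
to the family of weight spaces $(M_\lambda)_{\lambda\in X_+}$ induces an
isomorphism from \eqref{eqn:Gersten} onto the direct sum, indexed by $X_+$, of
copies of the same complex for the trivial group.
\end{thm}

Thus the equivariant and the ordinary Gersten conjectures are equivalent for
each $A$, whether or not it contains a field. We also obtain the isomorphism of
\cite[Corollary~1.2]{Krishna} without a ground field.

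\begin{cor}\label{cor:Serre}
If $G$ is split reductive over a regular semi-local domain $A$ with fraction
field $F$, then $R_A(G)\to R_F(G)$ is an isomorphism.
\end{cor}

The proof in \cite{Krishna}, which is the only earlier one known to us, treats
a split maximal torus by its weight spaces and then exhibits the theory for $G$
as a retract of the theory for the torus. The retraction uses the flag scheme
of $G$, Thomason's induction and homotopy invariance theorems, equivariant
proper push-forward with its projection formula, and Kempf's theorem on the
cohomology of the flag scheme. None of these is needed here. Once the
non-dominant weights are discarded, restriction to the torus becomes an
isomorphism, and an isomorphism can be recognized on residue fields by the five
lemma. Over a field, it comes down to inverting a unitriangular matrix.

Using the triangularity of characters is Serre's idea for $K_0$
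({\sl cf.} \cite[\S\S3.6--3.7]{Serre}), and our argument carries it over to
higher $K$-theory with supports. The torus case of Theorem~\ref{thm:weights} is
the first step of Krishna's proof. Decompositions indexed by dominant weights
are also familiar from complete reducibility in characteristic zero, and from
the cohomological theory of Weyl modules (see \cite{Efimov} for $GL_n$ over
$\Z$). We use neither of these.

The same functor gives the rigidity theorem \cite[Theorem~1.4]{Krishna}, now
for all henselian regular local rings, and the computation
\cite[Corollary~1.6]{Krishna}. For other equivariant rigidity theorems, see
\cite{YO} and \cite{HRO}.

\begin{thm}\label{thm:rigid}
Let $A$ be a henselian regular local ring with residue field $L$, and let
$n\ge1$ be invertible in $L$. Let $G$ be a reductive group scheme over $A$. If
$G$ is split, or if $A$ is strictly henselian, then
$K^G_*(A,\Z/n)\to K^G_*(L,\Z/n)$ is an isomorphism.
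\end{thm}

\begin{cor}\label{cor:closed}
Let $G$ be reductive over an algebraically closed field $k$ in which $n$ is
invertible. For all $j\ge0$, one has $K^G_{2j}(k,\Z/n)\cong R_k(G)/n$ and
$K^G_{2j+1}(k,\Z/n)=0$.
\end{cor}

\section{Some Standard Facts}
Nothing in this section is new. It recalls the theorem of the highest weight
and the construction of the complex \eqref{eqn:Gersten}. The two propositions
are needed in \cite[\S2]{Krishna} as well, and we include their proofs in order
to be independent of that paper. We use freely Quillen's resolution,
d\'evissage and localization theorems \cite[\S\S4--5]{Quillen}.

Fix a regular domain $A$ and a split reductive group scheme $G$ over $A$, with
split maximal torus $T$ and character group $X$. By the definition of a split
group, all fibers of $(G,T)$ have the same root datum. Choose positive roots,
and let $X_+$ be the set of $\lambda\in X$ with
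$\langle\lambda,\alpha^\vee\rangle\ge0$ for all roots $\alpha>0$. Write
$\mu<\lambda$ if $\lambda-\mu$ is a nonempty sum of positive roots. We need
three classical facts.

\begin{enumerate}
\item[(a)] The comodules for a flat affine group scheme over a noetherian ring
form an abelian category. Any finite subset of a comodule lies in a subcomodule
which is finitely generated over the ring
({\sl cf.} \cite[\S\S1.3, 1.5]{Serre}).
\item[(b)] Restriction to $T$ gives each $G$-module a functorial grading
$M=\bigoplus_{\lambda\in X}M_\lambda$, compatible with extension and
restriction of scalars ({\sl cf.} \cite[\S3.4]{Serre}).
\item[(c)] Over a field, the simple $G$-modules $V(\lambda)$ are classified by
their highest weights $\lambda\in X_+$. One has $\dim V(\lambda)_\lambda=1$,
and every other weight $\mu$ of $V(\lambda)$ satisfies $\mu<\lambda$
(Chevalley; {\sl cf.} \cite[II.2.4--2.7]{Jantzen}).
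\end{enumerate}

Let $\sM^G(A)$ be the abelian category of $G$-modules which are finitely
generated over $A$. Let $\sM^G_p\subset\sM^G(A)$ be the Serre subcategory of
modules whose localizations at all primes of height $<p$ vanish. Thus
$\sM^G_0=\sM^G(A)$, and $\sM^G_p=0$ for $p>\dim A$. We put
\[
C^G_{p,i}=\bigoplus_{\hgt\fp=p}K^G_i(k(\fp)),
\]
and we drop the superscript when the group is trivial.

\begin{prop}[{\sl cf.} {\cite[\S2.2]{Serre}, \cite{Thomason}}]
\label{prop:resolution}
The map $K^G_i(A)\to K_i(\sM^G(A))$ is an isomorphism for all $i$.
\end{prop}
\begin{proof}
As $A$ has finite global dimension, the resolution theorem applies once each
$M\in\sM^G(A)$ is a quotient of a $G$-module which is free of finite rank over
$A$. Every split reductive group scheme is the base change of one over $\Z$
\cite[XXIII, 4.1 and XXV, 1.1]{SGA3}, say $G=H_A$. The coaction embeds $M$ as
an $H$-submodule of $M\otimes_\Z\Z[H]$, where $H$ acts on the second factor.
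Choose a free abelian group $Q$ mapping onto $M$. The inverse image of $M$ in
$Q\otimes_\Z\Z[H]$ is a torsion-free $H$-module mapping onto $M$. By (a), it
has an $H$-submodule $P$, finitely generated and hence free over $\Z$, whose
image generates $M$ over $A$. Then $A\otimes_\Z P\to M$ is the required
surjection.
\end{proof}

\begin{prop}[{\sl cf.} {\cite[\S7.5]{Quillen}}]\label{prop:localization}
For each $p\ge0$ there is a long exact sequence, with $i$ ranging over $\Z$,
\begin{equation}\label{eqn:loc}
C^G_{p,i+1}\to K_i(\sM^G_{p+1})\to K_i(\sM^G_p)\to
C^G_{p,i}\to K_{i-1}(\sM^G_{p+1}).
\end{equation}
\end{prop}
\begin{proof}
Let $\sF^G_p$ be the direct sum, over the primes $\fp$ of height $p$, of the
categories of $G$-modules of finite length over $A_\fp$. The functor
\[
\ell:\sM^G_p\to\sF^G_p,\qquad M\mapsto(M_\fp)_\fp,
\]
is exact with kernel $\sM^G_{p+1}$, so it induces a faithful functor on
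$\sM^G_p/\sM^G_{p+1}$. We check that this is an equivalence.

Given $(N^\fp)_\fp\in\sF^G_p$, regard $\bigoplus N^\fp$ as a $G$-module over
$A$. Its localization at $\fp$ is $N^\fp$. By (a), it has a finitely generated
$G$-submodule $M$ containing $A_\fp$-generators of every $N^\fp$. Then
$M\in\sM^G_p$ and $\ell M=(N^\fp)_\fp$. Next, given $u:\ell M\to\ell M'$, let
$\Gamma$ be the kernel of
\[
M\oplus M'\to\bigoplus_{\hgt\fp=p} M'_\fp,\qquad (m,m')\mapsto u(m)-m'.
\]
Then $\ell\Gamma$ is the graph of $u$. Hence $\Gamma\to M$ is invertible in the
quotient category, and $M\leftarrow\Gamma\to M'$ induces $u$.

Finally, d\'evissage along the filtrations by powers of $\fp$ shows that the
inclusion $\iota:\bigoplus_\fp\sM^G(k(\fp))\to\sF^G_p$ induces
$C^G_{p,i}\cong K_i(\sF^G_p)$. The localization theorem now gives
\eqref{eqn:loc}, including the surjectivity of $K_0(\sM^G_p)\to C^G_{p,0}$.
\end{proof}

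By definition, the maps in \eqref{eqn:Gersten} are the composites
\begin{equation}\label{eqn:differential}
K^G_i(A)\to K_i(\sM^G_0)\to C^G_{0,i},\qquad
C^G_{p,j}\to K_{j-1}(\sM^G_{p+1})\to C^G_{p+1,j-1},
\end{equation}
where $j=i-p$.

\section{Equivariant Gersten Conjecture via Dominant Weights}
If $\sC$ is an abelian group or an exact category, we write $\sC[X_+]$ for the
direct sum of copies of $\sC$ indexed by $X_+$. It consists of the families
with finitely many nonzero members. Since $K$-theory commutes with finite
products and filtered colimits \cite[\S2]{Quillen}, we have
$K_i(\sC[X_+])=K_i(\sC)[X_+]$ for an exact category $\sC$. A finitely generated
$G$-module has finitely many weights, so (b) gives an exact functor
\[
w:\sM^G(A)\to\sM(A)[X_+],\qquad M\mapsto(M_\lambda)_{\lambda\in X_+},
\]
and likewise over any $A$-algebra. It preserves projectivity, because
$M_\lambda$ is a direct summand of $M$.

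\medskip\noindent
{\bf Proof of Theorem~\ref{thm:weights}:}
The functor $w$ carries $\sM^G_p$ into $\sM_p[X_+]$, and by (b) it commutes
with $\ell$ and $\iota$. It therefore maps the exact sequence \eqref{eqn:loc}
to the direct sum of $X_+$ copies of the same sequence for the trivial group.
By \eqref{eqn:differential}, it gives a map of Gersten complexes.

Lemma~\ref{lem:field} below shows that $w:C^G_{p,i}\to C_{p,i}[X_+]$ is
bijective for all $p$ and $i$. It follows that
\[
w:K_i(\sM^G_p)\to K_i(\sM_p)[X_+]
\]
is bijective for all $p$ and $i$. Indeed, both sides vanish for $p>\dim A$, and
the five lemma applied to \eqref{eqn:loc} passes from $p+1$ to $p$. Taking
$p=0$ and using Proposition~\ref{prop:resolution} for $G$ and for the trivial
group, we get
\begin{equation}\label{eqn:first}
w:K^G_i(A)\xrightarrow{\ \cong\ }K_i(A)[X_+].
\end{equation}
So $w$ is bijective on every term of \eqref{eqn:Gersten}.
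\hfill$\square$

\begin{lem}\label{lem:field}
If the $A$-algebra $E$ is a field, then $w:K^G_i(E)\to K_i(E)[X_+]$ is an
isomorphism for all $i$.
\end{lem}
\begin{proof}
An endomorphism of the simple module $V(\lambda)$ acts on the line
$V(\lambda)_\lambda$ by a scalar, so by simplicity it equals that scalar. Hence
\[
s:\sM(E)[X_+]\to\sM^G(E),\qquad
(U_\lambda)_\lambda\mapsto\bigoplus_\lambda V(\lambda)\otimes_E U_\lambda,
\]
is an equivalence onto the full subcategory of semisimple modules. All objects
of $\sM^G(E)$ have finite length, so $s$ is an isomorphism on $K$-groups by
d\'evissage. It remains to see that $ws$ is an automorphism of $K_i(E)[X_+]$.

Write $xe^\lambda$ for the element $x\in K_i(E)$ placed in the summand
$\lambda$. Tensoring with a vector space of dimension $m$ multiplies $K_i(E)$
by $m$, so (c) gives
\[
ws(xe^\lambda)=xe^\lambda+
\sum_{\mu\in X_+,\ \mu<\lambda}\big(\dim V(\lambda)_\mu\big)\,xe^\mu .
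\]
The additive function
$h(\lambda)=\sum_{\alpha>0}\langle\lambda,\alpha^\vee\rangle$ takes nonnegative
integer values on $X_+$ and the value $2$ on each simple root. Thus $N=1-ws$
strictly lowers $h$, and every element is killed by a power of $N$. Therefore
$ws$ has the inverse $1+N+N^2+\cdots$.
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{thm:Gersten}:}
By Theorem~\ref{thm:weights}, the complex \eqref{eqn:Gersten} is a direct sum
of copies of the ordinary Gersten complex of $A$, and that complex is exact by
\cite[\S7, Proposition~5.6 and Theorem~5.11]{Quillen}.
\hfill$\square$

\medskip\noindent
{\bf Proof of Corollary~\ref{cor:Serre}:}
By \eqref{eqn:first} for $A$ and for $F$, the map is a direct sum of copies of
$K_0(A)\to K_0(F)$. The latter is the identity of $\Z$, as finitely generated
projective modules over a semi-local domain are free.
\hfill$\square$

\section{Rigidity via Dominant Weights}
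Let $A\to B$ be any homomorphism of regular domains, with $G$ split reductive
over $A$. On projective modules, extension of scalars is exact and commutes
with $w$. By \eqref{eqn:first}, $w$ is a weak equivalence of $K$-theory spectra
over both rings. Taking homotopy groups with coefficients, we find that
\begin{equation}\label{eqn:finite}
K^G_*(A,\Z/n)\cong K_*(A,\Z/n)[X_+],
\end{equation}
compatibly with the base change from $A$ to $B$.

\medskip\noindent
{\bf Proof of Theorem~\ref{thm:rigid}:}
A reductive group scheme splits \'etale locally \cite[XXII, 2.3]{SGA3}, so $G$
is split in both cases. By \eqref{eqn:finite}, our map is a direct sum of
copies of $K_*(A,\Z/n)\to K_*(L,\Z/n)$. By Gabber's theorem
\cite[Theorem~1]{Gabber}, this is an isomorphism for every henselian local ring
in which $n$ is invertible.
\hfill$\square$

\medskip\noindent
{\bf Proof of Corollary~\ref{cor:closed}:}
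Suslin \cite{Suslin1, Suslin2} showed that $K_i(k,\Z/n)$ is $\Z/n$ for even
$i\ge0$ and zero for odd $i$. The group $G$ is split, so \eqref{eqn:finite}
applies, and $R_k(G)\cong\Z[X_+]$ as an abelian group by (c).
\hfill$\square$

\end{document}
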